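\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\H{\mathcal{H}}
\def\Db{\mathcal{D}^{b}}
\def\XX{\mathbb{X}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\pdim}{proj\,dim}
\DeclareMathOperator{\idim}{inj\,dim}
\newcommand*{\rMod}{\textup{Mod-}}
\newcommand*{\rmod}{\textup{mod-}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
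\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Almost hereditary rings need not be quasitilted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is right quasitilted, in the sense of Colpi and Fuller, if it is the endomorphism ring of a tilting object in a hereditary cocomplete abelian category. Such a ring has right global dimension at most two, and each of its right modules is a direct sum of a module of projective dimension at most one and a module of injective dimension at most one. We show that the converse is false, already for a ring of $2\times 2$ matrices which is finitely generated as an abelian group. We then determine all the finite dimensional algebras over an algebraically closed field which are right quasitilted rings: the connected ones are the tilted algebras and the endomorphism algebras of tilting sheaves on weighted projective lines. In particular, a quasitilted algebra in the sense of Happel, Reiten and Smal\o{} need not be a quasitilted ring, and it can be one on exactly one side.
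\end{abstract}

\maketitle

\section*{Introduction}

In 1996 Happel, Reiten and Smal\o{} introduced the \emph{quasitilted algebras}, the endomorphism algebras of tilting objects in hereditary abelian categories with finite dimensional $\Hom$ and $\Ext$ spaces \cite{HRS}. They gave two descriptions of these algebras in terms of finitely generated modules. The first is the existence of a split torsion pair whose torsion-free class contains the algebra and consists of modules of projective dimension at most one. The second is purely homological: the global dimension is at most two, and every indecomposable module has projective or injective dimension at most one. Over an algebraically closed field the structure of quasitilted algebras is known, by the work of Lenzing and Skowro\'nski \cite{LS} and of Happel \cite{H}.

Colpi and Fuller \cite{CF} carried the theory over to arbitrary modules over an arbitrary ring. They called a ring \emph{right quasitilted} if the category of all its right modules has a split torsion pair as above, and they proved that these are the endomorphism rings of tilting objects in hereditary cocomplete abelian categories. A right quasitilted ring satisfies the homological condition for all modules: we shall say that it is \emph{right almost hereditary}. The converse was left open. \v S\v tov\'\i\v cek, Kerner and Trlifaj \cite{SKT} record this problem in their introduction, and they prove that its analogue for finitely generated modules has a positive answer over every right noetherian ring.

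In this paper we show that the problem of Colpi and Fuller has a negative answer, and that noetherianity does not help. By Theorem~\ref{thm:counter}, the ring
\[
\begin{pmatrix}\mathbb Z&\mathbb Z/p\mathbb Z\\0&\mathbb Z/p\mathbb Z\end{pmatrix}
\]
is right almost hereditary and left quasitilted, but it is not right quasitilted.

The obstruction comes from the fact that a torsion-free class is closed under products. If $(\X,\Y)$ is a split torsion pair, then $\Ext^1(-,X)$ vanishes, for $X\in\X$, not only on $\Y$ but on all direct limits of sequences in $\Y$. This follows from the tree modules of Sl\'avik and Trlifaj \cite{ST} and of \v Saroch \cite{Sa}, combined with Hunter's counting argument \cite{Hu}. The resulting chain condition, Proposition~\ref{prop:obstruction}, is of the same nature as the Mittag-Leffler conditions used for Baer modules in \cite{ABH}.

The same chain condition decides which finite dimensional algebras are quasitilted rings. One might expect that they are all the quasitilted algebras, and the split torsion pairs of Reiten and Ringel \cite{RR} confirm this for the concealed-canonical ones. In our main result, Theorem~\ref{thm:main}, we prove that a connected algebra over an algebraically closed field is a right quasitilted ring if and only if it is tilted or it is the endomorphism algebra of a tilting sheaf on a weighted projective line. It is a quasitilted ring on both sides if and only if it is tilted or concealed-canonical (Corollary~\ref{cor:twosided}).

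The last section contains two examples: a quasitilted algebra of dimension ten, defined over any field, which is not a quasitilted ring, and an algebra with seven simple modules which is a quasitilted ring on one side only.

\section*{Notation}

Rings are associative with $1$, and modules are right modules unless otherwise stated. We write $\rMod R$ for the category of all $R$-modules and $\rmod R$ for the finitely generated ones. The direct sum and the product of copies of $M$ indexed by $I$ are $M^{(I)}$ and $M^I$.

A torsion pair $(\X,\Y)$ in $\rMod R$ has torsion class $\X$ and torsion-free class $\Y$. Thus $\X$ is closed under direct sums and quotients, and $\Y$ under products and submodules. The pair is \emph{split} if every module is the direct sum of a module in $\X$ and a module in $\Y$, or equivalently if $\Ext^1_R(\Y,\X)=0$.

For an object $V$ of a cocomplete abelian category, $\Gen V$ is the class of quotients of coproducts of copies of $V$, and $V^\perp$ is the kernel of $\Ext^1(V,-)$. Following \cite{CF}, $V$ is a \emph{tilting object} if $\Hom(V,-)$ preserves coproducts of copies of $V$, $\Gen V=V^\perp$, and every object embeds in an object of $\Gen V$.

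\section{The problem}

\begin{definition}\label{def:qt}
Let $R$ be a ring.
\begin{enumerate}
\item $R$ is a \emph{right quasitilted ring} if there is a split torsion pair $(\X,\Y)$ in $\rMod R$ such that $R\in\Y$ and $\pdim Y\leq 1$ for all $Y\in\Y$ \cite{CF}. We call such a pair \emph{admissible}.
\item $R$ is \emph{right almost hereditary} if its right global dimension is at most $2$ and every module in $\rMod R$ is the direct sum of a module of projective dimension $\leq1$ and a module of injective dimension $\leq 1$.
\end{enumerate}
\end{definition}

The expression \emph{quasitilted algebra} will always refer to the notion of \cite{HRS}. By the characterization given there, a finite dimensional algebra is quasitilted if and only if it has global dimension at most $2$ and each finite dimensional indecomposable module has projective or injective dimension at most $1$.

\begin{theorem}[\cite{CF}]\label{thm:CF}
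A ring is right quasitilted if and only if it is the endomorphism ring of a tilting object in a hereditary cocomplete abelian category.
\end{theorem}

The next observation is also from \cite{CF}.

\begin{lemma}\label{lemma:basic}
Let $(\X,\Y)$ be an admissible torsion pair in $\rMod R$. Then $R$ has right global dimension at most $2$, and $\idim X\leq 1$ for all $X\in\X$. In particular $R$ is right almost hereditary. Every indecomposable module of projective dimension $2$ belongs to $\X$.
\end{lemma}
\begin{proof}
The class $\Y$ contains the submodules of free modules. Hence a syzygy $\Omega M$ of any module $M$ has projective dimension at most $1$, and $\Ext^2_R(M,X)=\Ext^1_R(\Omega M,X)=0$ for $X\in\X$. An indecomposable module belongs to $\X$ or to $\Y$, and this gives the last claim.
\end{proof}

We are concerned with two questions.

\smallskip
\textbf{Problem 1} (Colpi and Fuller): is every right almost hereditary ring right quasitilted?

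\smallskip
\textbf{Problem 2}: which finite dimensional algebras are right quasitilted rings?

\section{Split torsion pairs and direct limits}

In this section $R$ is any ring, and
\[
L_0\stackrel{f_0}{\longrightarrow}L_1\stackrel{f_1}{\longrightarrow}L_2\stackrel{f_2}{\longrightarrow}\cdots
\]
is a sequence of $R$-modules with direct limit $L$. For $m\geq n$ we denote by $f_{mn}\colon L_n\to L_m$ the composite map.

The construction in the first lemma is that of \cite{ST} and \cite{Sa}, and the counting is that of \cite{Hu}. We include the proof, which is short in the case we need.

\begin{lemma}\label{lemma:tree}
Let $\Y$ be a class of modules closed under products and submodules, and let $Z$ be a module with $\Ext^1_R(\Y,Z)=0$. If all the $L_n$ belong to $\Y$, then $\Ext^1_R(L,Z)=0$.
\end{lemma}
\begin{proof}
Choose an infinite cardinal $\kappa_0$ with $|\Hom_R(L_n,Z)|\leq\kappa_0$ for all $n$. Put $\kappa_{i+1}=2^{\kappa_i}$ and $\kappa=\sup_{i<\omega}\kappa_i$. A subset of $\kappa$ is determined by its intersections with the $\kappa_i$, so $2^\kappa=\kappa^{\aleph_0}$.

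Let $\Sigma$ be the set of finite sequences in $\kappa$, and $B$ the set of maps $\omega\to\kappa$. Then $|\Sigma|=\kappa$ and $|B|=2^\kappa$. Writing $|\sigma|$ for the length of $\sigma\in\Sigma$, consider
\[
U=\bigoplus_{\sigma\in\Sigma}L_{|\sigma|}\ \subseteq\ P=\prod_{\sigma\in\Sigma}L_{|\sigma|}.
\]
For $\eta\in B$ and $x\in L_n$, let $g_{\eta,n}(x)\in P$ have coordinate $f_{mn}(x)$ at the initial segment $\eta|m$ for each $m\geq n$, and all other coordinates zero. Since $g_{\eta,n}(x)-g_{\eta,n+1}(f_n(x))$ belongs to $U$, these maps induce a map $L\to P/U$ for each $\eta$, and hence a map $h\colon L^{(B)}\to P/U$.

The map $h$ is injective. Indeed, let $\eta_1,\dots,\eta_r$ be distinct, and let $x_1,\dots,x_r\in L_n$ satisfy $\sum_i g_{\eta_i,n}(x_i)\in U$. For large $m$ the segments $\eta_i|m$ are distinct and the corresponding coordinates of the sum vanish. Thus $f_{mn}(x_i)=0$, and each $x_i$ is zero in $L$.

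Let $N\subseteq P$ be the preimage of the image of $h$. Then $N\in\Y$, and the sequence $0\to U\to N\to L^{(B)}\to0$ yields an exact sequence
\[
\Hom_R(U,Z)\longrightarrow\Ext^1_R(L,Z)^B\longrightarrow\Ext^1_R(N,Z)=0 .
\]
The first group has at most $\kappa_0^\kappa=|B|$ elements. If $\Ext^1_R(L,Z)$ were not zero, the second group would have at least $2^{|B|}$ elements.
\end{proof}

\begin{lemma}\label{lemma:telescope}
Assume that $L_0$ is finitely generated. Let $Z_0,Z_1,\dots$ be modules such that, for every $n$,
\begin{enumerate}
\item[(a)] there is a map $\varphi_n\colon L_n\to Z_n$ with $\varphi_nf_{n0}\neq0$;
\item[(b)] there is an index $m$ such that $\psi f_{m0}=0$ for every $\psi\colon L_m\to Z_n$.
\end{enumerate}
Then $\Ext^1_R(L,\bigoplus_nZ_n)\neq0$.
\end{lemma}
\begin{proof}
Put $Z=\bigoplus_n Z_n$, with projections $\pi_n$, and regard $\varphi_n$ as a map into $Z$. There is an exact sequence
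\[
0\to\bigoplus_nL_n\longrightarrow\bigoplus_nL_n\longrightarrow L\to0
\]
whose first map sends $x\in L_n$ to $x-f_n(x)$. If $\Ext^1_R(L,Z)=0$, there are therefore maps $\psi_n\colon L_n\to Z$ with $\psi_n-\psi_{n+1}f_n=\varphi_n$ for all $n$. For every $m$ we get
\[
\psi_0=\sum_{i<m}\varphi_if_{i0}+\psi_mf_{m0}.
\]
Fix $n$. An index as in (b) can be replaced by any larger one, so we may take $m>n$. Then $\pi_n\psi_0=\varphi_nf_{n0}\neq0$. This holds for all $n$, which is impossible because $L_0$ is finitely generated.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $(\X,\Y)$ be a split torsion pair in $\rMod R$. There do not exist a sequence $L_0\to L_1\to\cdots$ in $\Y$, with $L_0$ finitely generated, and modules $Z_n\in\X$ satisfying conditions \textup{(a)} and \textup{(b)} of Lemma~\ref{lemma:telescope}.
\end{proposition}
\begin{proof}
The module $\bigoplus_nZ_n$ would belong to $\X$, and Lemmas~\ref{lemma:tree} and~\ref{lemma:telescope} would contradict each other.
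\end{proof}

\begin{corollary}\label{cor:central}
Let $R$ be a right quasitilted ring and $z$ a central element of $R$. There is an integer $e$ such that every indecomposable module of projective dimension $2$ which is annihilated by a power of $z$ is annihilated by $z^e$.
\end{corollary}
\begin{proof}
Otherwise, for each $n$ there is an indecomposable module $Z_n$ of projective dimension $2$ which is annihilated by a power of $z$ but not by $z^n$. Let $(\X,\Y)$ be admissible; then $Z_n\in\X$ by Lemma~\ref{lemma:basic}. Take $L_n=R\in\Y$, and let each $f_n$ be multiplication by $z$. Conditions (a) and (b) hold, against Proposition~\ref{prop:obstruction}.
\end{proof}

\section{A noetherian counterexample}

Let $D$ be a principal ideal domain, $p\in D$ a prime element and $K=D/pD$. In this section
\[
R=\begin{pmatrix}D&K\\0&K\end{pmatrix}.
\]
This is a $D$-algebra, finitely generated as a $D$-module, so it is noetherian on both sides.

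A right $R$-module is a triple $(M,V,\alpha)$, where $M$ is a $D$-module, $V$ is a $K$-vector space and $\alpha\colon M\to V$ is $D$-linear. We omit $\alpha$ when it is clear. We have $R=P_1\oplus P_2$, with $P_1=(D,K)$ and $P_2=(0,K)$. For a free $D$-module $F$, the module $P(F)=(F,F/pF)$ is projective. In any projective module the map $M/pM\to V$ induced by $\alpha$ is injective, since this is so for $P_1$ and $P_2$.

\begin{lemma}\label{lemma:ah}
The ring $R$ has right global dimension at most $2$, and every module $(M,V,\alpha)$ with $\alpha$ surjective has injective dimension at most $1$.
\end{lemma}
\begin{proof}
Choosing a complement of $\alpha(M)$ in $V$, we can write every module as
\begin{equation}\label{eq:split}
(M,V,\alpha)\cong(M,\alpha(M),\alpha)\oplus P_2^{(I)} .
\end{equation}
Hence a submodule of a free $R$-module is the direct sum of a projective module and a module $\Omega=(F,W,\gamma)$ with $F$ free over $D$ and $\gamma$ surjective. Let $U$ be the kernel of the induced map $F/pF\to W$. Then
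\[
0\to(0,U)\to P(F)\to\Omega\to0
\]
is a projective resolution. This gives the bound on the global dimension.

Let $N=(M,V,\alpha)$ with $\alpha$ surjective. A map $(0,U)\to N$ is a linear map $U\to V$. It extends to a linear map $F/pF\to V$, which lifts along $\alpha$ to a map $F\to M$. Thus the given map extends to $P(F)$, and $\Ext^1_R(\Omega,N)=0$. It follows that $\Ext^2_R(-,N)=0$.
\end{proof}

\begin{theorem}\label{thm:counter}
The ring $R$ is right almost hereditary and left quasitilted, but it is not right quasitilted.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:ah} and \eqref{eq:split}, every right module is the direct sum of a module of injective dimension at most $1$ and a projective module, and $R$ is right almost hereditary.

For $n\geq1$ consider the indecomposable module $Z_n=(D/p^nD,0)$. The kernel of the epimorphism $P_1\to Z_n$ is $(p^nD,K)$ with zero structure map. It has the direct summand $(D,0)$, which is not projective. Hence $\pdim Z_n=2$. The central element $z=p\cdot1_R$ satisfies $Z_nz^n=0$ and $Z_nz^{n-1}\neq0$. By Corollary~\ref{cor:central}, $R$ is not right quasitilted.

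A left $R$-module is a triple $(M,V,\beta)$, with $M$ and $V$ as before and with a $D$-linear map $\beta\colon V\to M$. The left module $R$ is the direct sum of $(D,0,0)$ and $(K,K,1)$. Let $\X$ consist of the left modules with $M=0$, and $\Y$ of those with $\beta$ injective. Then $\Hom_R(\X,\Y)=0$ and $R\in\Y$. A complement of $\Ker\beta$ in $V$ decomposes any left module into a module in $\X$ and a module in $\Y$, so $(\X,\Y)$ is a split torsion pair. A module in $\Y$ has the projective submodule $(\beta(V),V,\beta)$, and the quotient $(M/\beta(V),0,0)$ has projective dimension at most $1$ because $D$ is hereditary. Therefore $R$ is left quasitilted.
\end{proof}

\begin{remark}
The choice $D=\mathbb Z$ gives the ring of the Introduction, and $D=k[[x]]$ gives a semiperfect example. By \cite{SKT}, the category $\rmod R$ does have a split torsion pair whose torsion-free class contains $R$ and consists of modules of projective dimension at most $1$. So the failure in Theorem~\ref{thm:counter} is due entirely to infinitely generated modules.
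\end{remark}

\section{Necessary conditions for finite dimensional algebras}

From now on, except in Example~\ref{ex:gentle}, $k$ is an algebraically closed field and $A$ is a finite dimensional $k$-algebra.

\subsection{The degree given by a heart}

The following lemma is the part of the theory of \cite{HRS} that we need.

\begin{lemma}\label{lemma:degree}
Let $(\X,\Y)$ be an admissible torsion pair in $\rMod A$. There is an integer valued function $\delta$ on the indecomposable objects of $\Db(\rmod A)$ such that
\begin{enumerate}
\item $\delta(C[1])=\delta(C)+1$;
\item if $\Hom(C,C')\neq0$, then $\delta(C)\leq\delta(C')\leq\delta(C)+1$;
\item an indecomposable $M\in\rmod A$ has $\delta(M)=0$ if $M\in\Y$, and $\delta(M)=1$ if $M\in\X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pair $(\X,\Y)$ restricts to a split torsion pair in $\rmod A$. Let $\H$ be the heart of the associated bounded $t$-structure on $\Db(\rmod A)$. Its objects are the complexes $C$ with $H^{-1}(C)\in\Y$, $H^0(C)\in\X$ and no other cohomology.

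Let $i\geq2$, $X,X'\in\X$ and $Y,Y'\in\Y$. By admissibility and Lemma~\ref{lemma:basic}, the groups
\[
\Ext^i_A(Y,Y'),\qquad\Ext^{i-1}_A(Y,X),\qquad\Ext^{i+1}_A(X,Y),\qquad\Ext^i_A(X,X')
\]
all vanish. Hence $\Hom(\H,\H[i])=0$ for $i\geq2$. By induction on the number of nonzero cohomology objects, every object of $\Db(\rmod A)$ is then a direct sum of shifts of objects of $\H$. So an indecomposable object $C$ lies in $\H[j-1]$ for a unique $j$, and we put $\delta(C)=j$. Since $\Hom(\H,\H[i])$ can be nonzero only for $i=0,1$, the three properties follow.
\end{proof}

\subsection{Weighted projective lines}

Let $\XX$ be a weighted projective line over $k$, with structure sheaf $\O$, canonical element $c$ and dualizing element $\omega$. Every coherent sheaf is the direct sum of a vector bundle and a torsion sheaf. We use the following standard facts, for which we refer to \cite{GL}.

\begin{enumerate}
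\item[(W1)] The category $\coh\XX$ is hereditary, and $\Ext^1(F,G)$ is dual to $\Hom(G,F(\omega))$. If $\bar p$ is the least common multiple of the weights, then $\bar p\,\omega=dc$ for an integer $d$. One calls $\XX$ \emph{domestic}, \emph{tubular} or \emph{wild} according as $d<0$, $d=0$ or $d>0$.
\item[(W2)] If $E,F$ are bundles, then $\Ext^1(F,E(nc))=0=\Hom(E(nc),F)$ for $n\gg0$. If $Z$ is a torsion sheaf, then $\Hom(Z,E)=0=\Ext^1(E,Z)$ and $Z(c)\cong Z$. At each point, a nonzero bundle has a nonzero map to some simple sheaf.
\item[(W3)] There are no nonzero maps or extensions between torsion sheaves with disjoint supports. The indecomposable torsion sheaves at a point $q$ form a tube. They are uniserial, there is one for each simple socle and each positive length, and any two of them are joined by a chain of nonzero maps inside the tube.
\item[(W4)] For each point $q$, of weight $w$, there is a section of $\O(c)$ vanishing only at $q$. It defines a natural transformation $s\colon F\to F(c)$, compatible with twists. If $Z$ is an indecomposable torsion sheaf of length $\ell$ at $q$, then $s^j\colon Z(-jc)\to Z$ is nonzero if and only if $\ell>jw$.
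\end{enumerate}

A \emph{tilting complex} is an object $T$ which generates $\Db(\coh\XX)$ as a thick subcategory and satisfies $\Hom(T,T[i])=0$ for $i\neq0$. It is a \emph{tilting sheaf} or a \emph{tilting bundle} if it is a sheaf or a bundle. For $A=\End T$, the functor $\mathbf R\!\Hom(T,-)$ identifies $\Db(\coh\XX)$ with $\Db(\rmod A)$. The finite dimensional $A$-modules become the objects $C$ with $\Hom(T,C[i])=0$ for $i\neq0$, and $A$ becomes $T$.

We shall say that a tilting complex is \emph{semiregular} if it has the form
\[
T=T''[-1]\oplus T_+\oplus T',
\]
where $T_+$ is a bundle and $T'$, $T''$ are torsion sheaves with disjoint supports. Note that $T_+\neq0$, since $T$ generates.

\begin{proposition}\label{prop:necessary}
Let $T$ be a semiregular tilting complex with $T''\neq0$. Assume that $T'\neq0$ or that $\XX$ is wild. Then $A=\End T$ is not a right quasitilted ring.
\end{proposition}
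\begin{proof}
Suppose that $(\X,\Y)$ is an admissible torsion pair in $\rMod A$, and let $\delta$ be as in Lemma~\ref{lemma:degree}. Since $A\in\Y$, we have $\delta=0$ on the indecomposable summands of $T$. By (W3), $\delta$ is constant on each tube. Fix an indecomposable summand $E$ of $T_+$ and a point $q$ in the support of $T''$. We construct modules which contradict Proposition~\ref{prop:obstruction}.

\emph{Step 1: there is $m>0$ with $\delta(E(nmc))\leq0$ for all $n\geq0$.} If $T'\neq0$, then $\delta=0$ on the tube at a point of the support of $T'$. Every indecomposable bundle has a nonzero map to that tube, so we can take $m=1$. If $\XX$ is wild, Serre duality gives $\Hom(F,F(\omega)[1])\neq0$ for every indecomposable sheaf $F$. Hence $\delta(F(\omega))\leq\delta(F)$. Since $E(ndc)=E(n\bar p\,\omega)$ and $\delta(E)=0$, we can take $m=d$.

\emph{Step 2: $E(nmc)$ is a module in $\Y$ for $n\gg0$.} Put $F=E(nmc)$. By (W2) we have $\Ext^1(T_+,F)=0$ for $n\gg0$, and $\Hom(T'',F)=0$. Moreover $\Ext^1(T',F)\cong\Ext^1(T',E)=0$, because $T'(c)\cong T'$ and $E$ is a summand of $T$. Thus $\Hom(T,F[i])=0$ for $i\neq0$, and $F$ is an indecomposable $A$-module. By Step~1 it belongs to $\Y$.

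\emph{Step 3: modules in $\X$.} Choose a simple sheaf $S$ at $q$ with $\Hom(E,S)\neq0$. As $T$ is a tilting complex, $\Hom(E,T'')=0$. The functor $\Hom(E,-)$ is exact on torsion sheaves by (W2), so $S$ is not a composition factor of $T''$.

Let $Z$ be any indecomposable torsion sheaf with socle $S$. Every nonzero subsheaf of $Z$ contains $S$, so $\Hom(T'',Z)=0$. Also $\Ext^1(T_+,Z)=0$, and $T'$ is supported away from $q$. Hence $Z$ is an $A$-module. The tube at $q$ contains a summand of $T''$, and $\delta=1$ on such a summand. Therefore $\delta(Z)=1$ and $Z\in\X$.

\emph{Step 4: conditions \textup{(a)} and \textup{(b)}.} Let $s$ and $w$ be as in (W4) for the point $q$. Choose $n_0$ so large that $L_n=E((n_0+n)mc)$ is a module in $\Y$ for all $n\geq0$, and put $f_n=s^m\colon L_n\to L_{n+1}$. Let $Z_n\in\X$ be the indecomposable torsion sheaf with socle $S$ and length $nmw+1$.

By naturality of $s$, for any $r\geq0$ and any $\psi\colon L_r\to Z_n$ we have
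\begin{equation}\label{eq:natural}
\psi f_{r0}=s^{rm}\circ\psi(-rmc),\qquad\text{where }\ \psi(-rmc)\colon L_0\to Z_n(-rmc).
\end{equation}
For $r>n$ the map $s^{rm}\colon Z_n(-rmc)\to Z_n$ is zero by (W4). This proves (b).

For $r=n$ that map is nonzero, so its image contains $S$. Now $\Hom(L_0,S)\cong\Hom(E,S)\neq0$, and $\Hom(L_0,-)$ is exact on torsion sheaves. Hence there is $\theta\colon L_0\to Z_n(-nmc)$ with $s^{nm}\theta\neq0$. By \eqref{eq:natural}, the map $\varphi_n=\theta(nmc)$ satisfies (a).
\end{proof}

\section{Sufficient conditions}

\begin{lemma}\label{lemma:sufficient}
Tilted algebras and endomorphism algebras of tilting sheaves are right quasitilted rings.
\end{lemma}
\begin{proof}
Let $T$ be a finite dimensional tilting module over a hereditary algebra $H$, or a tilting sheaf on $\XX$. Accordingly, let $\mathcal G$ be $\rMod H$ or $\Qcoh\XX$. This is a hereditary locally noetherian Grothendieck category (see \cite{AK} for $\Qcoh\XX$). By Theorem~\ref{thm:CF} it is enough to check that $T$ is a tilting object of $\mathcal G$.

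Since $T$ is noetherian, $\Hom(T,-)$ and $\Ext^1(T,-)$ preserve coproducts. As $\Ext^1(T,T)=0$ and $\mathcal G$ is hereditary, we get $\Gen T\subseteq T^\perp$. Conversely, let $F\in T^\perp$ and let $F'$ be the trace of $T$ in $F$. Then $F'\in T^\perp$, so $\Hom(T,F/F')=0=\Ext^1(T,F/F')$. Because $T$ generates the bounded derived category of the noetherian objects, no noetherian object has a nonzero map to $F/F'$. Thus $F=F'\in\Gen T$. Finally, every object embeds in an injective one, which belongs to $T^\perp=\Gen T$.
\end{proof}

It remains to consider the semiregular tilting complexes with $T''\neq0$ to which Proposition~\ref{prop:necessary} does not apply.

\begin{lemma}\label{lemma:tame}
Let $T=T''[-1]\oplus T_+$ be a semiregular tilting complex with $T'=0$, and let $A=\End T$.
\begin{enumerate}
\item If $\XX$ is domestic, then $A$ is tilted.
\item If $\XX$ is tubular, then $A$ is the endomorphism algebra of a tilting bundle on $\XX$.
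\end{enumerate}
\end{lemma}
\begin{proof}
(1) A domestic weighted projective line has a tilting bundle $G$ whose endomorphism algebra $H$ is hereditary \cite{GL,LR}. Replacing $G$ by $G(nc)$ with $n\gg0$, we may assume that $\Hom(G,T_+)=0$. We also have $\Ext^1(G,T'')=0$. Hence $\mathbf R\!\Hom(G,-)$ takes $T[1]=T''\oplus T_+[1]$ to an $H$-module. This is a tilting module with endomorphism algebra $A$.

(2) Choose a rational number $\mu$ larger than the slopes of all the indecomposable summands of $T_+$. Consider the additive subcategory of $\Db(\coh\XX)$ generated by the indecomposable sheaves of slope at most $\mu$, and by the objects $F[-1]$ with $F$ indecomposable of slope greater than $\mu$, torsion sheaves included. By \cite{LM}, an autoequivalence of $\Db(\coh\XX)$ carries this subcategory onto $\coh\XX$, in such a way that the sheaves of slope $\mu$ correspond to the torsion sheaves. It takes $T$ to a tilting bundle.
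\end{proof}

\section{The main result}

We need the structure theorem for quasitilted algebras. A connected quasitilted algebra is tilted or of canonical type \cite{H}, and it is tilted if it has finite representation type \cite{HRS}. The representation-infinite ones of canonical type are described in \cite[Theorem~3.4]{LS}. Together these results give the following statement.

\begin{theorem}[Happel; Lenzing and Skowro\'nski]\label{thm:structure}
A connected quasitilted algebra over $k$ is tilted, or it is the endomorphism algebra of a semiregular tilting complex on a weighted projective line.
\end{theorem}

\begin{theorem}\label{thm:main}
A connected finite dimensional algebra $A$ over an algebraically closed field is a right quasitilted ring if and only if one of the following holds:
\begin{enumerate}
\item $A$ is tilted;
\item $A$ is the endomorphism algebra of a tilting sheaf on a weighted projective line.
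\end{enumerate}
\end{theorem}
\begin{proof}
Both conditions are sufficient by Lemma~\ref{lemma:sufficient}. Conversely, let $A$ be a right quasitilted ring which is not tilted. By Lemma~\ref{lemma:basic}, $A$ is a quasitilted algebra. By Theorem~\ref{thm:structure}, $A\cong\End T$ for a semiregular tilting complex $T=T''[-1]\oplus T_+\oplus T'$ on some $\XX$. If $T''=0$, then (2) holds. If $T''\neq0$, then $T'=0$ and $\XX$ is not wild, by Proposition~\ref{prop:necessary}. Since $A$ is not tilted, Lemma~\ref{lemma:tame} shows that $\XX$ is tubular and that (2) holds.
\end{proof}

Recall that the endomorphism algebras of tilting bundles are called \emph{concealed-canonical}. The duality $(-)^\vee=\mathbf R\mathcal Hom(-,\O)$ of $\Db(\coh\XX)$ takes bundles to bundles, and a torsion sheaf to a torsion sheaf shifted by $[-1]$. Since $\End T^\vee\cong(\End T)^{\mathrm{op}}$, the class of concealed-canonical algebras is closed under taking opposites. The same is well known for tilted algebras.

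\begin{corollary}\label{cor:twosided}
A connected finite dimensional algebra over an algebraically closed field is both a right and a left quasitilted ring if and only if it is tilted or concealed-canonical.
\end{corollary}
\begin{proof}
Sufficiency follows from Lemma~\ref{lemma:sufficient} and the preceding remarks. Let $A$ be a quasitilted ring on both sides, and assume that it is not tilted. By Theorem~\ref{thm:main}, $A\cong\End(T_+\oplus T')$ for a tilting sheaf with bundle part $T_+$ and torsion part $T'$. We may assume that $T'\neq0$. Then $A^{\mathrm{op}}$ is the endomorphism algebra of a semiregular tilting complex $T''[-1]\oplus T_+^\vee$ with $T''\neq0$. By Proposition~\ref{prop:necessary}, $\XX$ is not wild. By Lemma~\ref{lemma:tame}, $A^{\mathrm{op}}$ is tilted or concealed-canonical, and hence so is $A$.
\end{proof}

\section{Applications}

The first example shows that the two notions of quasitiltedness differ over every field. It does not depend on Theorem~\ref{thm:structure}.

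\begin{example}\label{ex:gentle}
Let $k$ be any field, and let $\Lambda$ be the algebra of dimension $10$ given by the quiver
\[
1\stackrel{a}{\longrightarrow}2\ \underset{y}{\overset{x}{\rightrightarrows}}\ 3\stackrel{b}{\longrightarrow}4
\]
with relations $ax=0$ and $yb=0$, where paths are read from left to right. Right modules are the representations $V$ of this bound quiver. The two relations do not overlap, so $\Lambda$ has global dimension $2$. The minimal projective resolutions of the simple modules give, for every module $V$,
\begin{align*}
\Tor_2^\Lambda(V,\Lambda/\rad\Lambda)&\cong\Ker V_a\oplus\Ker V_y,\\
\Ext^2_\Lambda(\Lambda/\rad\Lambda,V)&\cong\Coker V_x\oplus\Coker V_b .
\end{align*}

We first check that $\Lambda$ is a quasitilted algebra. The simple module at $1$ is injective and the one at $4$ is projective. Let $V$ be any other finite dimensional indecomposable module. It is a string or a band module \cite{BR}, and $a$ and $b$ can occur only at the ends of a string. Hence $V_a$ is injective, $V_b$ is surjective, and $(V_x,V_y)$ is an indecomposable Kronecker module. If $\pdim V=2$, then $\Ker V_y\neq0$. An indecomposable Kronecker module with this property is preinjective, or regular with $V_x$ bijective. In both cases $V_x$ is surjective, so $\idim V\leq1$.

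However, $\Lambda$ is not right almost hereditary, and so it is not a right quasitilted ring. Put $Z=\bigoplus_{n\geq1}k[t]/(t^n)$. Lemma~\ref{lemma:telescope}, applied to multiplication by $t$ on $k[t]$, gives a nonsplit exact sequence of $k[t]$-modules
\[
0\to Z\to N\to k[t,t^{-1}]\to0 .
\]
Let $V$ be the representation with $V_1=V_4=0$, $V_2=V_3=N$, $V_x=1-t$ and $V_y=t$. Since $V_x+V_y$ is the identity, the direct decompositions of $V$ are those of the $k[t]$-module $N$.

Suppose that $N=N'\oplus N''$, where the first summand has projective dimension at most $1$ over $\Lambda$ and the second has injective dimension at most $1$. Then $t$ is injective on $N'$ and $1-t$ is surjective on $N''$. The first condition gives $Z\subseteq N''$, so that $k[t,t^{-1}]\cong N'\oplus N''/Z$. The module $k[t,t^{-1}]$ is indecomposable, and $1-t$ is not surjective on it. Hence $N''=Z$ and the sequence splits, a contradiction.
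\end{example}

The second example shows that the notion of quasitilted ring is not left-right symmetric, even for finite dimensional algebras.

\begin{example}
Let $\XX$ have weights $(2,2,2,2,2)$. Then $2\omega=c$, so $\XX$ is wild. For $i=1,\dots,5$, let $S_i$ be the simple sheaf at the $i$-th exceptional point with $\Hom(\O,S_i)\neq0$. Then
\[
T=\O\oplus\O(c)\oplus S_1\oplus\dots\oplus S_5
\]
is the tilting sheaf whose endomorphism algebra $A$ is the squid algebra with five arms of length one. By Lemma~\ref{lemma:sufficient}, $A$ is a right quasitilted ring. Proposition~\ref{prop:necessary}, applied to $T^\vee$, shows that it is not a left quasitilted ring.
\end{example}

\begin{remark}
The ring of Theorem~\ref{thm:counter} is not artinian, and the algebra of Example~\ref{ex:gentle} is not right almost hereditary. We have not decided whether Problem~1 has a negative answer within the class of finite dimensional algebras. Over an algebraically closed field, a connected counterexample would have to be one of the algebras in Proposition~\ref{prop:necessary}.
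\end{remark}

\end{document}
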